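# Holographic Rényi Entropy at Large Index for Entangling Surfaces of Any Shape

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hung, Myers, Smolkin and Yale calculated the holographic Rényi entropy $S_q$ of a sphere, and read off from its $1/q$ term the degeneracy $d_1$ of the largest eigenvalue of the reduced density matrix. We calculate this degeneracy for an arbitrary smooth entangling surface in three- and four-dimensional CFTs dual to Einstein gravity. The cosmic brane backreacts fully, and we make no expansion in the shape. Assuming that the replica saddles remain regular as $q\to\infty$, in a sense which we spell out, we show that the brane becomes a hyperbolic manifold. For $d=3$, the universal part of $\log d_1$ is then the topological quantity $-F\chi/3$. For $d=4$, it is a renormalized hyperbolic volume, fixed by the topology of the brane and the intrinsic geometry of the entangling surface. We check the result independently at second order in the deformation of a sphere.

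## 1 Introduction

The spectrum of the reduced density matrix $\rho_A$ of a region $A$ is encoded in the Rényi entropies

$$S_q=\frac{1}{1-q}\log {\rm tr}\,\rho_A^{\,q}\,. \tag{1.1}$$

The limit $q\to1$ gives the entanglement entropy, which in a holographic theory is the area of a minimal surface, whatever the shape of $A$ [3]. Large $q$ instead probes the top of the spectrum. If the largest eigenvalue is $\lambda_1=e^{-S_\infty}$ and its degeneracy is $d_1$, then

$$S_q=\frac{q}{q-1}\left[S_\infty-\frac{\log d_1}{q}+o(1/q)\right]. \tag{1.2}$$

Away from $q=1$, each region requires a new solution of Einstein's equations. For a sphere, ref. [1] used the conformal map of [2] to identify this solution as a hyperbolic black hole, and obtained

$$S_q=\frac{\pi q}{q-1}\Big(\frac{L}{\ell_P}\Big)^{d-1}{\rm Vol}(H^{d-1})\left[2-x_q^{d-2}(1+x_q^2)\right],\qquad d\,x_q^2-\frac{2x_q}{q}=d-2\,. \tag{1.3}$$

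Here $L$ is the AdS scale, $\ell_P^{d-1}=8\pi G_N$, and $x_q$ is the positive root. The black hole becomes extremal as $q\to\infty$, with $x_\infty^2=(d-2)/d$, and $\log d_1$ is its residual entropy. The extension to other entangling surfaces was left open in [1].

There is now a general prescription for this problem in terms of a cosmic brane [4,5], but for $d>2$ it has been evaluated only in special regimes. Small deformations of a sphere have been treated at second order [6–8], and the corresponding spectra were studied in [9]. For $d=4$, perturbation theory also fixes the logarithmic divergence for any shape, because that term is local [6,10]. As $q\to0$, the problem for a general region reduces to one in fluid dynamics [11]. To our knowledge, no nonlocal term in the holographic $S_q$ with $q>1$ has been found in closed form for a general entangling surface in $d>2$.

We will find the second term in eq. (1.2). Let $d=3$ or $4$, and let the entangling surface $\partial A$ be smooth and closed. We show that

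$$\log d_1=2\pi\Big(\frac{L}{\ell_P}\Big)^{d-1}\Big(\frac{d-2}{d}\Big)^{\frac{d-1}{2}}\ {\rm Vol}(X)\,, \tag{1.4}$$

where $X$ is a hyperbolic manifold of unit curvature radius, with the topology of the cosmic brane and with conformal boundary $\partial A$. The result of [1] is the case $X=H^{d-1}$. Once the topology of the brane is given, eq. (1.4) is independent of the extrinsic curvature of $\partial A$, of the background geometry and of the state.

Let us be clear about the scope. As in [4,5], we assume that replica symmetric saddles exist and dominate. We also assume uniform bounds on them as $q\to\infty$, which are stated in section 2 and which we do not prove. We assume no continuous symmetry, and no particular metric in the interior of the brane. We do not determine $S_\infty$, or which topology dominates.

The underlying idea is that of the attractor mechanism, by which an extremal horizon forgets its asymptotic data [12]. The rigidity theorems for static extremal horizons [13] start from a Killing field and a smooth degenerate horizon, and neither is given here. We use instead a gradient estimate of the type developed by Chruściel and Simon [14], together with a flux argument modelled on the treatment of the Nariai solution in [15]. A related limit of vanishing cone angle is known in Kähler geometry [16].

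The paper is organized as follows. Section 2 reviews the cosmic brane and states our regularity conditions, and section 3 derives eq. (1.4). Section 4 works out the consequences for $d=3$ and $d=4$. In section 5, we check the result using the displacement operator, and we close with a discussion in section 6. Two steps which are needed only for $d=4$ are given in appendices A and B.

## 2 Holographic Rényi Entropy at Large $q$

We consider a state prepared by a path integral on a smooth Euclidean geometry with a time reflection symmetry, and a region $A$ in the symmetric slice. The flat space vacuum is the main example. We set $L=1$ until section 4, so that the bulk equations are $R_{\mu\nu}=-d\,g_{\mu\nu}$.

The quotient of the replica saddle by $\mathbb Z_q$ is an Einstein manifold with a cone angle $2\pi/q$ along a codimension-two surface $\Sigma$ anchored on $\partial A$. This surface is the cosmic brane, and the description extends to real $q$. Its area gives the refined Rényi entropy [5],

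$$\widetilde S_q\equiv q^2\,\partial_q\Big(\frac{q-1}{q}S_q\Big)=\frac{2\pi}{\ell_P^{d-1}}\,{\rm Area}(\Sigma)\,. \tag{2.1}$$

If $\widetilde S_q$ has a limit as $q\to\infty$, then integrating eq. (2.1) gives eq. (1.2) with $\log d_1=\widetilde S_\infty$. As in [1], the classical limit is taken first. Our task is therefore to find the limiting area of the brane.

In normal coordinates about $\Sigma$, the metric is

$$ds^2=d\xi^2+N^2\,(d\tau+\mathcal A_i\,dy^i)^2+\gamma_{ij}\,dy^idy^j\,,\qquad \tau\sim\tau+\frac{2\pi}{q}\,. \tag{2.2}$$

The coefficients depend on all of the coordinates. On the brane, $N=\xi+O(\xi^3)$ and $\partial_\xi\gamma=0$. We take the saddle to preserve the time reflection, which acts as $\tau\to-\tau$.

For a sphere or a plane, the solution is the black hole of [1],

$$ds^2=\frac{dr^2}{f}+q^2f\,d\tau^2+r^2\,ds^2_{H^{d-1}}\,,\qquad f=r^2-1-\frac{m}{r^{d-2}}\,,\qquad m=x_q^{d-2}(x_q^2-1)\,. \tag{2.3}$$

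We write $r_q(\xi)$ and $N_q(\xi)=q\sqrt f$ for its coefficients in the coordinates (2.2). Now $\partial_\xi^2N_q=\frac12f''N_q$, and $f''=2d$ at the extremal horizon. Hence at fixed $\xi$,

$$r_q\to x_\infty\,,\qquad N_q\to\frac{\sinh\mu\xi}{\mu}\,,\qquad{\rm where}\quad \mu\equiv\sqrt d\,. \tag{2.4}$$

For a general region, we suppose that at large $q$ the brane has a fixed topology, with every component reaching the boundary. We also suppose that the coordinates (2.2) cover a range $0\le\xi\le\xi_q$, where $\xi_q\to\infty$ as slowly as one likes. We call the family of saddles *regular* if the following two conditions hold on this range, with constants independent of $q$.

**(i) The geometry does not degenerate.** The tensors $\gamma$ and $\gamma^{-1}$, and their derivatives of any fixed order, are bounded when measured with a fixed asymptotically hyperbolic metric on $\Sigma$. The same holds for $\log(N/\xi)$ and $\mathcal A_i$ on each finite interval of $\xi$.

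**(ii) The solution approaches the black hole near the entangling surface.** Let $y^i=(z,\sigma^a)$ near the boundary of $\Sigma$, and let $h_{ab}$ be the metric induced on $\partial A$. Then

$$N=N_q(\xi)\,(1+\delta N)\,,\qquad \gamma=\frac{r_q(\xi)^2}{z^2}\left(dz^2+h_{ab}\,d\sigma^ad\sigma^b+\delta\gamma\right). \tag{2.5}$$

Here $\delta N$ and $\delta\gamma$ consist of terms of order $z,\dots,z^{d-2}$ with bounded coefficients, plus a remainder $O(z^{d-2+\alpha})$ for some $0<\alpha<1$. These estimates survive differentiation by $\partial_\xi$, $\partial_\tau$, $z\partial_z$ and $\partial_a$. The term of order $z$ has its usual local form [6,7]. It is linear in the extrinsic curvature of $\partial A$, and so averages to zero over $\tau$. For $d=4$, we ask less of the traceless part of $\delta\gamma_{ab}$: after its term of order $z$ is removed, it need only be $O(z^2)$.

Condition (i) allows arbitrary finite distortions of the brane and of the surfaces around it. Condition (ii) controls the UV divergences uniformly in $q$. We choose the coordinates on the brane so that $\delta\gamma_{zi}=0$ at $\xi=0$, and we cut off its area at $z=\epsilon$. Other schemes change the answer by local integrals over $\partial A$.

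Both conditions hold for eq. (2.3). They continue to hold when $H^{d-1}$ is replaced by any conformally compact hyperbolic manifold.

## 3 Cosmic Branes and Extremal Throats

We now show that for any regular family, the geometry near the brane tends to the product of a hyperbolic plane with a hyperbolic manifold. We will compare the area of the brane with that of a distant cross-section. Einstein's equations imply that the first is no larger than the second, while the topology of $\Sigma$ implies that it is no smaller.

### 3.1 The static limit

Regard $N$, $\mathcal A_i$ and $\gamma$ as periodic functions of $\tau\in\mathbb R$. By (i), every sequence $q\to\infty$ has a subsequence along which they converge smoothly on compact sets. The limit is an Einstein metric defined for all $\xi\ge0$.

Since the period tends to zero while the $\tau$ derivatives stay bounded, the limit is independent of $\tau$. Further, $\mathcal A_i$ is odd in $\tau$, and so it vanishes in the limit. Hence we are left with a static geometry,

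$$ds^2=N^2d\tau^2+g\,,\qquad g=d\xi^2+\gamma_{ij}(\xi,y)\,dy^idy^j\,. \tag{3.1}$$

We denote the limiting metric of the brane by $\gamma_0=\gamma(0,y)$. With $\nabla$ and $R_{AB}$ referring to the $d$-dimensional metric $g$, Einstein's equations read

$$\nabla^2N=d\,N\,,\qquad \nabla_A\nabla_BN=N\,(R_{AB}+d\,g_{AB})\,. \tag{3.2}$$

In particular, the scalar curvature of $g$ is $-d(d-1)$.

Guided by eq. (2.4), we define functions $u$, $P$ and $t$ by

$$N=\frac{\sinh\mu u}{\mu}\,,\qquad P=|\nabla u|^2=\frac{|\nabla N|^2}{1+d\,N^2}\,,\qquad t=\tanh\mu u\,. \tag{3.3}$$

Eq. (3.2) then becomes

$$\nabla^2u=\mu\,t\,(1-P)\,, \tag{3.4}$$

$$R_{AB}=\frac{\mu}{t}\,\nabla_A\nabla_Bu-d\,\big(g_{AB}-\nabla_Au\,\nabla_Bu\big)\,. \tag{3.5}$$

We insert these equations in Bochner's identity,

$$\tfrac12\nabla^2P=|\nabla\nabla u|^2+\nabla u\cdot\nabla(\nabla^2u)+R_{AB}\nabla^Au\,\nabla^Bu\,.$$

The second term on the right is $d(1-t^2)P(1-P)-\mu t\,\nabla u\cdot\nabla P$, and the third is $\frac{\mu}{2t}\nabla u\cdot\nabla P-d\,P(1-P)$. Hence

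$$\frac12\nabla^2P-\mu\Big(\frac1{2t}-t\Big)\nabla u\cdot\nabla P=|\nabla\nabla u|^2+d\,t^2\,P\,(P-1)\,. \tag{3.6}$$

We need two sets of bounds on the limit. The first concerns small $z$. Uniformly in $\xi$, and together with derivatives,

$$u-\xi=O(z^{d-2+\alpha})\,,\qquad \gamma(\xi)-\gamma_0=O(z^{d-2+\alpha})\,, \tag{3.7}$$

where components are taken in an orthonormal frame. The one exception is the traceless part of the $ab$ components for $d=4$, which is $O(z^2)$. It affects the volume element only at order $z^4$.

For $d=3$, eq. (3.7) follows at once from (ii), since the terms of order $z$ have zero average over $\tau$ and so drop out of a static limit. For $d=4$, we must also remove the terms of order $z^2$. This is done with the field equations in appendix A.

The second set concerns $\xi\ge1$. There $N$ is a positive solution of the linear equation $\nabla^2N=d\,N$, whose coefficients are uniformly bounded and elliptic by (i). The Harnack inequality and interior estimates then bound all derivatives of $\log N$, and in particular $|\nabla u|$. On each surface of constant $\xi$, any point lies within a bounded distance of the region where eq. (3.7) applies. Therefore

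$$|u-\xi|\le{\rm const} \tag{3.8}$$

everywhere, and the derivatives of $u$ are bounded as well.

### 3.2 A gradient bound

We claim that

$$P\le1\,. \tag{3.9}$$

Suppose instead that $\sup P>1$. We have $P=1$ on the brane, and $P\to1$ uniformly as $z\to0$. Hence a maximizing sequence of points stays away from both $\xi=0$ and $z=0$.

If $\xi$ remains bounded along this sequence, the supremum is attained at an interior point. If $\xi\to\infty$, we translate the solution in $\xi$ and use the bounds above to pass to a limit. This limit satisfies eq. (3.6) with $t=1$, and it attains the supremum. In either case, the left-hand side of eq. (3.6) is nonpositive at the maximum, while the right-hand side is strictly positive. This contradiction establishes eq. (3.9).

The bound constrains the curvature of the brane. Since $\partial_\xi\gamma=0$ there, the Gauss equation gives $R[\gamma_0]+2R_{\xi\xi}=-d(d-1)$. The $\xi\xi$ component of eq. (3.2) gives $N=\xi+\frac16(R_{\xi\xi}+d)\,\xi^3+\cdots$. Substituting in eq. (3.3),

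$$P=1-\tfrac12\big(R[\gamma_0]+d(d-1)\big)\,\xi^2+\cdots\,.$$

Hence eq. (3.9) implies

$$R[\gamma_0]\ge-d(d-1)\,. \tag{3.10}$$

### 3.3 The far end of the throat

By eq. (3.9), $\xi-u$ is a nondecreasing function of $\xi$, and by eq. (3.8) it is bounded. Since $\partial_\xi^2u$ is also bounded, it follows that $\partial_\xi u\to1$ as $\xi\to\infty$.

Choose a sequence $\xi_j\to\infty$ along which the translated solutions converge. In this limit, $\partial_\xi u=1$ and $P\le1$, which together force $\nabla u=\partial_\xi$ and $P=1$. Eq. (3.6) then gives $\nabla\nabla u=0$, that is, $\partial_\xi\gamma=0$. Finally, eq. (3.5) shows that the metric $\bar\gamma=\lim_j\gamma(\xi_j)$ on $\Sigma$ satisfies

$$R_{ij}[\bar\gamma]=-d\,\bar\gamma_{ij}\,. \tag{3.11}$$

As $\Sigma$ has dimension two or three, $\bar\gamma$ is a hyperbolic metric with curvature radius $x_\infty$. It is complete by (i), and $\bar\gamma-\gamma_0$ falls off as in eq. (3.7).

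### 3.4 A sum rule for the area

Integrate eq. (3.4) over the region $0\le\xi\le\xi_j$, $z\ge\epsilon$. The flux through $z=\epsilon$ is $O(\xi_j\,\epsilon^\alpha)$ by eq. (3.7), and so it disappears as $\epsilon\to0$. Using $\partial_\xi u=1$ on the brane, we obtain

$$\int_\Sigma\Big(\sqrt\gamma\,\partial_\xi u\,\Big|_{\xi_j}-\sqrt{\gamma_0}\Big)=\mu\int_{\xi\le\xi_j}\!\sqrt g\ t\,(1-P)\,.$$

The integrand on the left is bounded by a fixed multiple of the integrable density $z^{d-2+\alpha}\sqrt{\gamma_0}$. The integrand on the right is nonnegative. Hence we may let $j\to\infty$, with the result

$$\Delta V\equiv\int_\Sigma\big(\sqrt{\bar\gamma}-\sqrt{\gamma_0}\big)=\mu\int\!\sqrt g\ t\,(1-P)\ \ge0\,. \tag{3.12}$$

On the other hand, eq. (3.10) implies $\Delta V\le0$. For $d=3$, we apply the Gauss–Bonnet theorem to the region $z\ge\epsilon$, once with $\gamma_0$ and once with $\bar\gamma$. The Euler characteristics agree, and the boundary terms differ by $O(\epsilon^\alpha)$. Since $R[\bar\gamma]=-6$, subtracting gives

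$$\Delta V=-\frac16\int_\Sigma\sqrt{\gamma_0}\,\big(R[\gamma_0]+6\big)\ \le0\,. \tag{3.13}$$

For $d=4$, the inequality $\Delta V\le0$ follows from Perelman's volume theorem, as we show in appendix B.

We conclude that $\Delta V=0$, and so $P=1$ everywhere. Eq. (3.6) now gives $\nabla\nabla u=0$ throughout, and hence $u=\xi$ and $\gamma(\xi)=\gamma_0=\bar\gamma$. The limiting geometry is exactly

$$ds^2=d\xi^2+\frac{\sinh^2\mu\xi}{\mu^2}\,d\tau^2+x_\infty^2\,ds^2_X\,, \tag{3.14}$$

where $X$ is hyperbolic with conformal boundary $(\partial A,h)$.

It remains to pass from the metric to the area. By (ii), the area element of the brane, with its divergent terms subtracted, is integrable uniformly in $q$. Hence the coefficients of the divergences and the finite term all converge to those of $x_\infty^{d-1}{\rm Vol}(X)$.

This limit does not depend on the subsequence chosen in section 3.1. For $d=3$, the volume is fixed by the Gauss–Bonnet theorem, even though $X$ may have moduli. For $d=4$, any two limits are related by a bi-Lipschitz map which is conformal at infinity, and so they are isometric by Marden's isomorphism theorem [17]. Therefore $\widetilde S_q$ converges as $q\to\infty$, and eq. (2.1) yields eq. (1.4).

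## 4 Eigenvalue Spectrum

We now restore $L$ and evaluate eq. (1.4). Throughout this section, the relevant saddles are taken to be regular.

### 4.1 Entangling curves in $d=3$

Let $\ell$ be the length of $\partial A$. The Gauss–Bonnet theorem gives ${\rm Vol}(X)=\ell/\epsilon-2\pi\chi(\Sigma)$. We write $F=4\pi^2L^2/\ell_P^2$, so that $-F$ is the universal term in the entanglement entropy of a disk. Then

$$\log d_1=\frac{F}{6\pi}\,\frac{\ell}{\epsilon}-\frac F3\,\chi(\Sigma)\,. \tag{4.1}$$

The universal term is quantized in units of $F/3$. It takes the value $-F/3$ for every curve whose brane is a disk, however far that curve is from a circle. In contrast, the universal term at $q=1$ varies continuously with the shape and is unbounded for thin regions.

The cutoff cancels in the Rényi mutual information $I_q=S_q(A)+S_q(B)-S_q(A\cup B)$ of two disjoint regions. In terms of the Euler characteristics of the three branes,

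$$\frac{q-1}{q}\,I_q=I_\infty+\frac{F}{3q}\,\big(\chi_A+\chi_B-\chi_{A\cup B}\big)+o(1/q)\,. \tag{4.2}$$

In the usual connected phase, two disks are replaced by an annulus. The coefficient of $1/q$ is then $2F/3$, independent of the shapes, sizes and separation of the regions.

We can also treat a corner of opening angle $\theta$, which contributes $-a_q(\theta)\log(1/\epsilon)$ to $S_q$. A conformal map takes the wedge to a band in $\mathbb R\times S^2$, where $-a_q$ is the universal entropy per unit length. We make the $\mathbb R$ direction of the translation invariant saddle periodic. The brane is then an annulus, with $\chi=0$, and so the corner does not contribute to $\log d_1$. Hence for every angle,

$$a_q(\theta)=\Big(1+\frac1q\Big)\,a_\infty(\theta)+o(1/q)\,. \tag{4.3}$$

The same argument applies to the universal coefficient of an infinite strip. To this order, both follow the $q$ dependence of an interval in a two-dimensional CFT.

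### 4.2 Entangling surfaces in $d=4$

The hyperbolic metric has the expansion $z^{-2}(dz^2+h+z^2h_{(2)}+\cdots)$, with ${\rm tr}\,h_{(2)}=-\frac12R[h]$. Using the central charge $a=\pi^2L^3/\ell_P^3$, we find

$$\log d_1=\frac{a}{\sqrt2\,\pi}\left[\frac{{\rm Area}(\partial A)}{2\epsilon^2}-\pi\,\chi(\partial A)\log\frac1\epsilon+V_{\rm ren}(X,h)\right]. \tag{4.4}$$

The logarithmic term of $S_q$ generally involves the extrinsic curvature of $\partial A$ and the Weyl curvature of the background [6,10]. Both are absent from eq. (4.4).

The finite term is universal up to local integrals over $\partial A$. It is the renormalized volume of $X$, which for a handlebody is given by the Takhtajan–Zograf Liouville action [18]. Thus $d_1$ depends nonlocally on the complex structure of the entangling surface.

As an example, take a flat rectangular torus with periods $\ell_1$ and $\ell_2$, and let the first cycle be contractible in the brane. Then

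$$ds_X^2=d\eta^2+\sinh^2\!\eta\,d\phi^2+\cosh^2\!\eta\,d\zeta^2\,,\qquad \zeta\sim\zeta+2\pi\ell_2/\ell_1\,,$$

with $z=\ell_1e^{-\eta}/\pi$. The volume within a radius $\eta$ is $2\pi^2(\ell_2/\ell_1)\sinh^2\eta$, and so $V_{\rm ren}=-\pi^2\ell_2/\ell_1$.

A torus of revolution in flat space, with radii $R_1>R_2$, is conformal to this one. When the meridian is contractible, $\ell_2/\ell_1=\sqrt{R_1^2-R_2^2}/R_2$, and the Weyl factor is $e^\varphi=R_1+R_2\cos\vartheta$. The anomaly in eq. (4.4) shifts $V_{\rm ren}$ by

$$-\frac14\int(\nabla\varphi)^2=-\pi^2\,\frac{R_1-\sqrt{R_1^2-R_2^2}}{R_2}\,.$$

Adding the two contributions, we find in our scheme

$$\log d_1\big|_{\rm finite}=-\frac{\pi a}{\sqrt2}\,\frac{R_1}{R_2}\,. \tag{4.5}$$

The only local ambiguity here is a multiple of the Willmore energy $\pi^2R_1^2/\big(R_2\sqrt{R_1^2-R_2^2}\big)$, which cannot remove this term.

## 5 Twist Operators and Small Deformations

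### 5.1 The displacement operator

Our result makes a prediction which can be tested without the conditions of section 2. At second order in the deformation of a sphere, the universal change in $(1-q)S_q$ is proportional to $C_D(q)$, the coefficient in the two-point function of the displacement operator [7]. According to eqs. (4.1) and (4.4), this change must drop out of $\widetilde S_\infty$. That is, $q^2\partial_q(C_D/q)$ must vanish as $q\to\infty$. We now verify this for every $d\ge3$.

We use the following result of [6,7]. On the background (2.3), the deformation is described by the solution of

$$\psi''+\Big(\frac{f'}f+\frac{d-1}r\Big)\psi'-\frac{r^2+(d-3)f}{r^2f^2}\,\psi=0 \tag{5.1}$$

which behaves as $(r-x_q)^{q/2}$ at the horizon and tends to 1 at infinity. Let $\beta$ be the coefficient of $r^{-d}$ in $\psi$. Then $C_D/q$ is an affine function of $\beta$ and $m$, with coefficients independent of $q$.

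The function $w=f\psi'/\psi$ equals 1 at the horizon and obeys

$$w'=\frac{1-w^2}{f}-\frac{d-1}{r}\,w+\frac{d-3}{r^2}\,. \tag{5.2}$$

Writing $w=1+fv$, we have

$$fv'=b-\Big(2+f'+\frac{d-1}{r}f\Big)v-fv^2\,,\qquad b=\frac{d-3}{r^2}-\frac{d-1}r\,. \tag{5.3}$$

Let $B$ bound $|b|$ for $r\ge x_\infty$. Fix $r_0>x_\infty$ such that $f\le1/(2B)$ on $[x_q,r_0]$ for all large $q$. Note that $f'>0$ there.

At the horizon, eq. (5.3) gives $|v|\le B/2$. Moreover, its right-hand side is negative at $v=B$ and positive at $v=-B$. Hence $|v|\le B$ and $\frac12\le w\le\frac32$ on the whole interval.

Next, differentiate eq. (5.2) with respect to $m$ at fixed $r$. The derivative $\dot w$ is regular at the horizon and satisfies

$$f\dot w'=-\Big(2w+\frac{d-1}{r}f\Big)\dot w-r^{2-d}(1+w)\,v\,. \tag{5.4}$$

The bracket is at least 1, and the last term is bounded in magnitude by $B'=\frac52Bx_\infty^{2-d}$. The same barrier argument gives $|\dot w|\le B'$, uniformly in $q$.

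For $r\ge r_0$, eq. (5.1) depends smoothly on $m$, even at extremality. Its solution is increasing, so it can be normalized to 1 at infinity. Thus $\beta$ is a smooth function of $m$ and $w(r_0)$, and $\partial_m(C_D/q)$ stays bounded.

Finally, eqs. (1.3) and (2.3) give $dm=(2/q)\,x_q^{d-2}\,dx_q$, with $dx_q/dq=O(q^{-2})$. Therefore

$$q^2\,\partial_q\Big(\frac{C_D}{q}\Big)=O(1/q)\,, \tag{5.5}$$

as predicted. The same estimate holds for the scaling dimension $h_q$ of the twist operator, since $h_q/q\propto m$ [1]. For $d=4$, $h_q$ controls the Weyl curvature term [10], so this confirms the absence of that term from eq. (4.4).

### 5.2 Perturbations of the throat

One may also ask whether a disturbance could grow on its way down the throat, and so violate condition (i). Let us linearize the static equations about eq. (3.14) at large $\xi$, and look for modes proportional to $e^{\kappa\mu\xi}$.

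For the perturbation of $P$, eq. (3.6) gives $\kappa(\kappa+1)=2+\lambda/d$, where $\lambda\ge0$ lies in the spectrum of the scalar Laplacian of $\gamma_0$. If $P$ is unperturbed, then $u=\xi$, and eqs. (3.4) and (3.5) make $\partial_\xi\gamma$ transverse and traceless. In this case $\kappa(\kappa+1)=\lambda/d$, where $\lambda$ lies in the spectrum of the linearized Einstein operator on such tensors. This spectrum is nonnegative on a hyperbolic manifold [19].

In both cases, regularity in the interior selects the larger root, $\kappa\ge0$. Hence no such mode grows towards the brane. This supports our regularity conditions, although it does not prove them.

## 6 Discussion

We have extended the calculation of $d_1$ in [1] from spheres to arbitrary smooth entangling surfaces in $d=3$ and $4$. The full bulk solution is unknown for these surfaces, but it is not needed. At large $q$, the replica symmetry becomes a rotation near the brane, and the static Einstein equations then allow only the geometry (3.14). In eq. (1.2), the dependence on the embedding of $\partial A$ and on the state is left in the single number $S_\infty$ and in the choice of topology.

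The main open problem is to construct the saddles and to establish conditions (i) and (ii) for them. Our derivation already shows that regularity can hold only when $\Sigma$ admits a conformally compact hyperbolic metric. This is no restriction for $d=3$, but it is a restriction for $d=4$.

For $d\ge5$, the steps leading to eq. (3.12) are unchanged if the falloff (3.7) is assumed, although $\bar\gamma$ need then only be Einstein. One obtains eq. (1.4) as an upper bound on $\log d_1$. Equality requires a volume comparison like that of appendix B. Local versions are known near stable, integrable Einstein metrics [20], but we have not established the general case.

Our results concern classical Einstein gravity. A sufficiently light scalar condenses on the hyperbolic black hole at large $q$ [21], in which case eq. (1.4) fails even for the sphere. At finite $G_N$, quantum fluctuations of the throat are also expected to lift the degeneracy [22]. As in [1], $d_1$ should therefore be understood to count the eigenvalues which coincide with $\lambda_1$ at leading order in the central charge.

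## A The terms of order $z^2$ for $d=4$

Here we derive eq. (3.7) for $d=4$. In the static limit, condition (ii) gives

$$u=\xi+z^2\,\nu(\xi,\sigma)+O(z^{2+\alpha})\,,\qquad K_{ij}\equiv\tfrac12\partial_\xi\gamma_{ij}=O(z^2)\,.$$

The functions $\nu$ and $p=\partial_\xi\nu$ are bounded, and both vanish at $\xi=0$. We have $P=1+2z^2p+O(z^{2+\alpha})$ and $|\nabla\nabla u|^2=O(z^4)$.

Since $z^2$ is harmonic on $H^3$, derivatives along $\Sigma$ do not contribute to eq. (3.6) at order $z^2$. In terms of $c=\cosh\mu\xi$, that equation becomes

$$c^2\,\partial_c^2p+2c\,\partial_cp-2p=0\,. \tag{A.1}$$

Its solutions are $c$ and $c^{-2}$. Boundedness excludes the first, and $p(0)=0$ then excludes the second. Hence $\nu=0$, which is the first half of eq. (3.7).

Eq. (3.4) now gives ${\rm tr}\,K=O(z^{2+\alpha})$. The $\xi i$ component of eq. (3.5), combined with the Codazzi equation, gives $D^jK_{ij}=O(z^{2+\alpha})$, where $D$ is the connection of $\gamma$. In an orthonormal frame, the latter equation reads

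$$(z\partial_z-3)\,K_{\hat z\hat\imath}=O(z^{2+\alpha})\,. \tag{A.2}$$

Hence neither $K_{\hat z\hat\imath}$ nor ${\rm tr}\,K$ contains a term of order $z^2$. The $z^2$ coefficients of $\delta\gamma_{zi}$ and $h^{ab}\delta\gamma_{ab}$ are therefore independent of $\xi$, and they cancel in $\gamma(\xi)-\gamma_0$. The remainders are uniform by (ii), which gives the second half of eq. (3.7).

## B Volume comparison for $d=4$

Set $G=2\gamma_0$ and $\bar G=2\bar\gamma$. Then $R[G]\ge-6$, and $\bar G$ is hyperbolic with unit radius. Surfaces of small constant $z$ are convex, so each component of $(\Sigma,\bar G)$ is $H^3/\Gamma$ with $\Gamma$ convex cocompact. We must show that

$$\int_\Sigma\big(\sqrt G-\sqrt{\bar G}\big)\ge0\,. \tag{B.1}$$

When $\Sigma$ is a ball, this is known [20,23]. For other topologies, we adapt the idea of [24] and glue $G$ into a closed hyperbolic manifold. We need two published results.

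The first is a consequence of Perelman's work [25]: on a closed hyperbolic three-manifold $Y$, any metric with $R\ge-6$ has volume at least ${\rm Vol}_{\rm hyp}(Y)$. Given an arbitrary metric $G'$ on $Y$, apply this to the conformal metric with $R=-6$. Hölder's inequality for the Yamabe functional then gives

$$\int_Y\sqrt{G'}\,\big(R_-/6\big)^{3/2}\ge{\rm Vol}_{\rm hyp}(Y)\,,\qquad R_-=\max(-R[G'],0)\,. \tag{B.2}$$

The second is Brooks' theorem [26]: a convex cocompact Kleinian group has arbitrarily small quasiconformal deformations which are contained in cocompact Kleinian groups. (An elementary $\Gamma$ may first be embedded in a Schottky group.) Finitely generated subgroups of these cocompact groups are separable [27]. Consequently, on any compact $\mathcal K\subset\Sigma$, there are hyperbolic metrics $\bar G'$, arbitrarily close to $\bar G$ in $C^2$, such that a finite cover of $(\mathcal K,\bar G')$ embeds isometrically in a closed hyperbolic manifold.

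Now let $e_\epsilon=\Theta(z/\epsilon)\,(G-\bar G)$, where the smooth function $\Theta$ vanishes for $z\le\epsilon$ and equals 1 for $z\ge2\epsilon$. Take $\mathcal K=\{z\ge\epsilon/2\}$. The metric $\bar G'+e_\epsilon$ agrees with $\bar G'$ near $\partial\mathcal K$, and so its lift extends to the closed manifold. We apply eq. (B.2), divide by the degree of the cover, and let $\bar G'\to\bar G$. With $G_\epsilon=\bar G+e_\epsilon$, the result is

$$\int_\Sigma\Big[\sqrt{G_\epsilon}\,\big(R_-[G_\epsilon]/6\big)^{3/2}-\sqrt{\bar G}\Big]\ge0\,. \tag{B.3}$$

For $z\ge2\epsilon$, we have $G_\epsilon=G$ and $R_-\le6$, so the integrand is at most $\sqrt G-\sqrt{\bar G}$. In the shell $\epsilon\le z\le2\epsilon$,

$$R[G_\epsilon]+6=\bar D^i\bar D^j(e_\epsilon)_{ij}-\bar D^2\,{\rm tr}\,e_\epsilon+2\,{\rm tr}\,e_\epsilon+O(\epsilon^4)\,.$$

By eq. (3.7), the only part of $e_\epsilon$ larger than $\epsilon^{2+\alpha}$ is tangential and traceless. It enters the linear terms through two derivatives along $\partial A$, each carrying a factor of $z$, and so contributes $O(\epsilon^4)$.

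Hence the integrand of eq. (B.3) is $O(\epsilon^{2+\alpha})\sqrt{\bar G}$ in a shell of volume $O(\epsilon^{-2})$. Letting $\epsilon\to0$ gives eq. (B.1).
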